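# Symplectic NQ-manifolds up to homotopy: strict models in every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roytenberg classified symplectic NQ-manifolds of degree at most 2. Pym and Safronov extended this to forms that are closed and nondegenerate only up to homotopy, again in degree at most 2. We treat every positive degree $n$. For even $n$, each such object is equivalent to a solution of a twisted master equation $\frac12\{\Theta,\Theta\}=\rho^*H$ on a symplectic N-manifold, unique up to gauge transformation and stabilization. For odd $n$, each is equivalent to a higher Dirac structure. For odd $n\ge3$ and compact base, the complete obstruction to a master-equation model is a class in real K-theory, and every class occurs.

## 1. Introduction

### 1.1 Known results

Roytenberg [R] (see also Ševera [S]) showed that symplectic NQ-manifolds of degree 1 and 2 are Poisson manifolds and Courant algebroids. In degree $n$ they are solutions of $\{\Theta,\Theta\}=0$. This equation has been translated into brackets for $n=3$ [IU, LS], on $T^*[n]A[1]$ [C], and for general $n$ [Ha].

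These results assume that the 2-form is strictly closed and strictly nondegenerate. The homotopy-invariant notion is that of a shifted symplectic structure [PTVV]. The strongest extension of Roytenberg's theorem that I know is due to Pym and Safronov [PS], who classified shifted symplectic NQ-manifolds for $n\le2$:

* for $n=1$ they are Dirac structures in exact Courant algebroids;
* for $n=2$ they are Courant algebroids twisted by a closed 4-form, in the sense of [HS].

A key step for $n=2$ is the existence of a strictly nondegenerate model. They remark that this "stands in contrast with other shifts, where such strict nondegeneracy is, in general, impossible". We show that it is always possible for even $n\ge2$, and we determine exactly when it is possible for odd $n\geq 3$.

### 1.2 Definitions

Fix a connected smooth manifold $M$. An *N-manifold* $X$ over $M$ has function algebra $\mathcal O(X)\cong\Gamma(\operatorname{Sym}P)$, where $P$ is a vector bundle of finite rank graded by positive *weights*. Let $I\subset\mathcal O(X)$ be the ideal of positive weight. An *NQ-manifold* also carries a vector field $Q$ of weight 1 with $Q^2=0$. Morphisms over $M$ commute with $Q$ and are the identity on $C^\infty(M)$.

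The *tangent complex* $T=T_X$ is the module of vector fields modulo $I$, with differential $\partial$ induced by $[Q,\cdot]$. Writing $T_i$ for the part of weight $-i$, it is a bounded complex of vector bundles
$$\cdots\to T_2\to T_1\to T_0=TM.$$
A morphism over $M$ is a *quasi-isomorphism* if it induces one on tangent complexes.

Signs in $\Omega(X)$ are governed by total degree, that is, form degree plus weight. For a vector field $K$, let $\iota_K$ be the derivation with $\iota_Kf=0$ and $\iota_Kdf=Kf$, and let $L_K=[\iota_K,d]$. Put
$$\iota=\iota_Q,\qquad L=L_Q=\iota d-d\iota,\qquad D=d+L.$$
Then $D^2=0$. We write $\eta_p$ for the $p$-form component of $\eta$. Reducing a 2-form $\eta$ of weight $r$ modulo $I$ gives a pairing $\eta|_M:T_i\otimes T_{r-i}\to\mathbb R$.

An *$n$-shifted symplectic structure* is a $D$-cocycle $\omega=\omega_2+\dots+\omega_{n+2}\in\Omega^{\ge2}(X)$ of total degree $n+2$ such that $b=\omega_2|_M$ is perfect on the homology of each fibre of $T$. *Equivalence* is the relation generated by quasi-isomorphisms $f:X\to X'$ with $f^*\omega'-\omega\in D\Omega^{\ge2}(X)$. These are the definitions of [PS]. The class
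$$h(X)=[\omega_{n+2}]\in H^{n+2}(M;\mathbb R)$$
is invariant under equivalence.

For a form $B$ on $M$, put $\hat B=e^{\iota}B$. Thus $B\mapsto\hat B$ sends $g_0\,dg_1\cdots dg_j$ to $g_0\,Dg_1\cdots Dg_j$.

A *symplectic form of degree $n$* is a $d$-closed 2-form $\sigma$ of weight $n$ such that $\sigma|_M$ is perfect on $T$ itself. A *twisted symplectic NQ-manifold* $(X,\sigma,H)$ is an NQ-manifold with such a form and a closed $H\in\Omega^{n+2}(M)$ satisfying
$$L\sigma=d\hat H_1.$$
It carries the shifted symplectic structure $\sigma+\hat H_{\ge2}$. The case $H=0$ is Roytenberg's definition. For $n\ge2$, Proposition 2.3 identifies these structures with solutions $\Theta$ of
$$\tfrac12\{\Theta,\Theta\}=\rho^*H,\qquad \rho^*(g_0\,dg_1\cdots dg_j):=g_0\{\Theta,g_1\}\cdots\{\Theta,g_j\}.\tag{1}$$

### 1.3 Results

For $n=2k+1$, a shifted symplectic structure determines a Lagrangian subbundle
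$$W(X)=\{(\partial x,\ b(x,\cdot)+a\circ\partial):x\in T_{k+1},\ a\in T_{k-1}^*\}\subset T_k\oplus T_k^*.$$
For compact $M$, its stable class is an invariant $w(X)$ in the group
$$G_n(M)=\begin{cases}KO^{1}(M),&n\equiv3\pmod 4,\\ KO^{-1}(M)/\eta\, KO^0(M),&n\equiv1\pmod 4,\end{cases}$$
where $\eta$ generates $KO^{-1}(\mathrm{pt})$. This class and the notion of a generating family are defined in §5.

**Theorem A (existence).** Let $(X,\omega)$ be $n$-shifted symplectic, with $n\ge2$.

1. If $n$ is even, $X$ is equivalent to a twisted symplectic NQ-manifold of degree $n$.
2. If $n$ is odd, this holds if and only if $W(X)$ has a generating family. For compact $M$, it holds if and only if $w(X)=0$.
3. $X$ is equivalent to a symplectic NQ-manifold in Roytenberg's sense if and only if it has a twisted model and $h(X)=0$.
4. For even $n$, every value of $h$ occurs. For odd $n$ and compact $M$, every pair $(h,w)$ occurs.

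**Theorem B (uniqueness).** Twisted symplectic NQ-manifolds $(X,\sigma,H)$ and $(X',\sigma',H')$ of degree $n\ge2$ are equivalent if and only if there exist

* a form $B\in\Omega^{n+1}(M)$ with $H'=H+dB$,
* a finite-dimensional graded symplectic vector space $(U,\sigma_U)$ of degree $n-1$, with coordinates of weights $1,\dots,n-2$, and
* a quasi-isomorphism $j:X\to X'\times T[1]U$ with
$$j^*(\sigma'+L\sigma_U)=\sigma-d\hat B_1.$$

Such a $j$ is a closed embedding. For $n=2$ we have $U=0$, and $j$ is an isomorphism.

For every even $n\ge 2$, Theorems A and B therefore give a bijection. On one side are equivalence classes of $n$-shifted symplectic NQ-manifolds. On the other are solutions of (1), modulo gauge transformation by $B$ and stabilization by $U$.

For odd $n=2k+1$ there is also a description with no obstruction. Let $N$ be an N-manifold over $M$ with coordinates of weight at most $k$, and let $H\in\Omega^{n+2}(M)$ be closed. On $Y=T[1]T^*[n]N$, with the de Rham vector field as $Q$, put
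$$\gamma=\sigma_{\rm can}+\hat H_{\ge2},\qquad \sigma_Y=D\gamma.$$
We will see that $(Y,\sigma_Y)$ is an untwisted symplectic NQ-manifold of degree $n+1$. For $n=1$ it is an exact Courant algebroid. A *Dirac structure* in $Y$ is a closed $Q$-submanifold with body $M$, of half the total dimension, on which $\sigma_Y$ vanishes.

**Theorem C (odd degrees).** Let $n\geq1$ be odd. The restriction of $\gamma$ to any Dirac structure is $n$-shifted symplectic. Every $n$-shifted symplectic NQ-manifold is equivalent to one obtained in this way.

The cases $n\le2$ of these theorems are due to [PS], and the cases $n\ge3$ are new. We work in the smooth category and with equivalence classes. For $n\le 2$, [PS] also treats higher morphisms and the holomorphic and algebraic categories.

**Sources of ideas.** The normal form of Lemma 2.2 and the homotopy transfer theorem come from [PS]. Twisted master equations and their relation to Lagrangian submanifolds appear in [IX], and higher Dirac structures in [C]. Section 4 is a form of Ranicki's algebraic surgery [Ra] that leaves $T_0$ fixed. Lemma 5.2 is a linear version of the Giroux–Latour theory of generating functions (see [ACGK]). The groups $G_n(M)$ agree with the odd L-groups of $C(M,\mathbb R)$ computed in [LNS], although we do not use this.

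## 2. Closed forms

Let $E$ be the Euler vector field. A $d$-closed form $\eta$ of weight $r>0$ equals $d(\iota_E\eta/r)$, and $\iota_E\eta\in I\Omega(X)$.

Let $B$ be a $j$-form on $M$. Then $\iota\hat B_1=j\hat B_0$. Also $D\hat B=\widehat{dB}$, and this identity needs only that $Q^2$ kills $C^\infty(M)$. Its components of form degree at least 2 give
$$D(\hat B_{\ge2})=(\widehat{dB})_{\ge2}-d\hat B_1.\tag{2}$$

**Lemma 2.1.** Let $\eta\in\Omega^{\ge2}(X)$ have fixed total degree and no component of weight 0. Suppose $D\eta$ is a 2-form. Then $\eta\in\eta'+D\Omega^{\ge2}(X)$ for a $d$-closed 2-form $\eta'$ with $\eta'|_M=\eta_2|_M$.

*Proof.* The top component $\eta_p$ is $d$-closed. If $p\ge3$, write $\eta_p=d\zeta$ with $\zeta\in I\Omega^{p-1}$ and subtract $D\zeta$. This lowers $p$. It preserves $\eta_2|_M$ because $L\zeta\in I\Omega$. Repeat until $p=2$. ∎

**Lemma 2.2.** For $n\ge1$, every $n$-shifted symplectic structure $\omega$ is cohomologous to $\sigma+\hat H_{\ge2}$, where $H=\omega_{n+2}$ and $\sigma$ is a $d$-closed 2-form with $\sigma|_M=\omega_2|_M$ and $L\sigma=d\hat H_1$.

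*Proof.* The form $H$ is closed, so (2) gives $D(\omega-\hat H_{\ge2})=d\hat H_1$. Apply Lemma 2.1, noting that $\hat H_2|_M=0$. ∎

Now let $n\geq 2$ and $B\in\Omega^{n+1}(M)$. By (2), adding $D\hat B_{\ge2}$ acts as the *gauge transformation*
$$(\sigma,H)\mapsto(\sigma-d\hat B_1,\ H+dB).\tag{3}$$
This preserves $\sigma|_M$, since $\hat B_1\in I^n\Omega^1$.

**Proposition 2.3.** Let $(X,\sigma)$ be a symplectic N-manifold of degree $n\ge2$, and let $H\in\Omega^{n+2}(M)$ be closed. Homological vector fields $Q$ with $L\sigma=d\hat H_1$ correspond bijectively to functions $\Theta$ of weight $n+1$ satisfying (1). Here $\{\Theta,\cdot\}=Q_\Theta$ is defined by $\iota_{Q_\Theta}\sigma=d\Theta$.

*Proof.* Let $Q$ have weight 1, without assuming $Q^2=0$. The equation $L\sigma=d\hat H_1$ says that $\iota\sigma+\hat H_1=d\Theta$ for a unique $\Theta$. Equivalently, $Q=Q_\Theta+R$ with $\iota_R\sigma=-\hat H_1$.

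The field $R$ is an $\mathcal O(X)$-linear combination of Hamiltonian fields of functions on $M$. These have weight $-n$, so $R$ kills functions of weight at most 1. Hence $\hat H$ depends only on $\Theta$, we have $\hat H_0=\rho^*H$, and $Q\leftrightarrow\Theta$ is a bijection.

If (1) holds and $g\in C^\infty(M)$, then
$$Q^2g=Q_\Theta^2g=\pm\{\rho^*H,g\}=0,$$
because $\rho^*H$ is a polynomial in functions of weight at most 1. So in both directions we may assume that $Q^2$ kills $C^\infty(M)$. Then $D\hat H=0$, and in particular $L\hat H_1=-d\hat H_0$.

On generators one checks that $[\iota,L]=-2\iota_{Q^2}$. Therefore
$$-2\iota_{Q^2}\sigma=\iota d\hat H_1-L(d\Theta-\hat H_1)=2L\hat H_1+d\iota\hat H_1+dQ\Theta=d(Q\Theta+n\hat H_0).$$
Moreover $R\Theta=\iota_{Q_\Theta}\iota_R\sigma=-(n+2)\hat H_0$. Thus
$$-2\iota_{Q^2}\sigma=d\big(\{\Theta,\Theta\}-2\rho^*H\big),$$
and $Q^2=0$ is equivalent to (1). ∎

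## 3. Quasi-isomorphisms

A *pairing of degree $r$* on a bounded complex $T$ of vector bundles consists of maps $b:T_i\otimes T_{r-i}\to\mathbb R$ with $b(x,y)=-(-1)^{|x||y|}b(y,x)$. Pairings form a complex with differential
$$(\delta b)(x,y)=b(\partial x,y)+(-1)^{|x|}b(x,\partial y).$$
Restriction $\eta\mapsto\eta|_M$ maps 2-forms onto pairings. We normalize its sign in each weight so that it takes $L$ to $\delta$. A *Poincaré complex* $(T,b)$ is a complex with a $\delta$-closed pairing of degree $n$ that is perfect on fibrewise homology.

We use two standard facts. A fibrewise quasi-isomorphism of bounded complexes of vector bundles is a homotopy equivalence. Homotopic chain maps pull a closed pairing back to cohomologous pairings.

We also use the following theorem, stated in [PS] in the equivalent language of $L_\infty$-algebroids.

**Homotopy transfer** [PS, §2.3]. Let $X$ be an NQ-manifold. Let $T'$ be a bounded complex of vector bundles in degrees $\ge0$ with $T'_0=TM$. Then any quasi-isomorphism $T'\to T_X$ that is the identity in degree 0 is the tangent map of a morphism of NQ-manifolds $X'\to X$.

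**Lemma 3.1.** Let $(X,\omega)$ have Poincaré complex $(T,b)$. Let $(T',b')$ be a Poincaré complex in degrees $\geq 0$. Let $p:T\to T'$ be a quasi-isomorphism that is the identity in degree 0 and satisfies $p^*b'=b$. Then $(X,\omega)$ is equivalent to some $(X',\sigma+\hat H_{\ge2})$ as in Lemma 2.2, with $T_{X'}=T'$ and $\sigma|_M=b'$.

*Proof.* Choose a homotopy inverse $g$ of $T/T_0\to T'/T'_0$, and extend it by the identity in degree 0. On $T'_1$ the map $pg-1$ takes values in boundaries, so $\partial g=\partial pg=\partial$ there. Thus $g$ is a chain map. Extending the homotopy by zero on $T'_0$ shows that $pg\simeq1$. Hence $g^*b=b'+\delta\beta$ for some $\beta$.

Realize $g$ by a morphism $f:X'\to X$, and lift $\beta$ to a 2-form $\tilde\beta$ of weight $n-1$. Apply Lemma 2.2 to $f^*\omega-D\tilde\beta$. ∎

The next lemma is needed only for Theorem B.

**Lemma 3.2.** A quasi-isomorphism $f:X\to Y$ induces an isomorphism on the cohomology of $(\Omega^{\ge2},D)$. The inverse is induced by a quasi-isomorphism $Y\to X$.

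*Proof.* Filter by form degree and then by powers of $I$. Both filtrations are finite in each total degree. The graded pieces are tensor products of symmetric powers of the complexes $I/I^2$ and $\Omega^1/I\Omega^1$. Up to shift, these are dual to $T/T_0$ and $T$. So $f$ induces homotopy equivalences on the graded pieces, which proves the first claim.

Choose finitely many homogeneous generators of positive weight for $\mathcal O(X)$ over $C^\infty(M)$. They define a $Q$-morphism $X\to T[1]V$ for a positively graded vector space $V$. Together with $f$, this gives a quasi-isomorphism $j:X\to Y\times T[1]V$ such that
$$j^*:\mathcal B=\mathcal O(Y\times T[1]V)\to\mathcal A=\mathcal O(X)$$
is surjective. It suffices to find a morphism $r$ over $M$ with $rj=\mathrm{id}$. The restriction of $r$ to $Y\times0$ then induces $(f^*)^{-1}$.

The map $I_{\mathcal B}/I_{\mathcal B}^2\to P:=I_{\mathcal A}/I_{\mathcal A}^2$ has contractible kernel $P'$, so it splits as a map of complexes. Lifting generators, we may write $\mathcal A=\operatorname{Sym}P$ and $\mathcal B=\operatorname{Sym}(P\oplus P')$, with $J=\ker j^*$ generated by $P'$. The linear part $Q_0$ of $Q$ preserves $P$ and $P'$.

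Let $s:\mathcal A\to\mathcal B$ be the inclusion, and put $e=Qs-sQ$. This is a derivation along $s$ with values in $J$, and $e(P)\subset I^2$. For $g\in C^\infty(M)$, the element $e(g)$ is a $Q_0$-cocycle of weight 1 in $P'$. It vanishes, because $P'$ is acyclic and zero in weight 0. So $e$ is $C^\infty(M)$-linear.

Suppose inductively that $e(P)\subset I^m$, with $m\ge2$. Since $Qe+eQ=0$, the leading term
$$\bar e:P\to J\cap\operatorname{Sym}^m(P\oplus P')$$
is a cocycle. Its target is contractible, so $\bar e=Q_0c-cQ_0$ for a weight-preserving $c$ with the same target. Replace $s|_P$ by $s|_P-c$. The new $s$ is still a section of $j^*$ and is unchanged in weights at most 1. Its error satisfies $e(P)\subset I^{m+1}$.

The process terminates because $I^m$ vanishes in weights below $m$. At that point $e=0$, and we set $r^*=s$. ∎

## 4. Poincaré complexes and even degrees

Let $(T,b)$ be a Poincaré complex of degree $n\geq 1$. Put $T^\vee_i=T_{n-i}^*$, with $\partial^\vee\alpha=-(-1)^i\alpha\circ\partial$ for $\alpha\in T_i^\vee$. Then $b^\flat:x\mapsto b(x,\cdot)$ is a quasi-isomorphism $T\to T^\vee$.

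Let $m=\lceil n/2\rceil$. The cone of $b^\flat$ is exact, so the following two descriptions give the same subbundle $W\subset T_{m-1}\oplus T_m^\vee$:
$$\begin{aligned}W&=\{(\partial x,\ b^\flat x+\partial^\vee a):x\in T_m,\ a\in T^\vee_{m+1}\}\\&=\{(y,\alpha):\partial y=0,\ b^\flat y=\partial^\vee\alpha\}.\end{aligned}\tag{4}$$
Define the complex
$$T^\natural:\quad\cdots\to T^\vee_{m+2}\to T^\vee_{m+1}\xrightarrow{(0,\partial^\vee)}W\xrightarrow{\ \mathrm{pr}_1\ }T_{m-1}\to T_{m-2}\to\cdots.$$
The map $b^\flat$ factors into chain maps $T\xrightarrow{p}T^\natural\xrightarrow{q}T^\vee$, given by:

| degree | $p$ | $q$ |
|---|---|---|
| $<m$ | identity | $b^\flat$ |
| $m$ | $(\partial,b^\flat)$ | $\mathrm{pr}_2$ |
| $>m$ | $b^\flat$ | identity |

By the first line of (4), $p$ is an isomorphism on homology in degrees $<m$. By the second line, $q$ is an isomorphism on homology in degrees $\ge m$. Since $qp$ is a quasi-isomorphism, so is $p$.

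For $|z|>n/2$, set $b^\natural(z,y)=(qz)(y)$, and extend by graded antisymmetry. Then $p^*b^\natural=b$ in these degrees. The definition of $\partial^\vee$ gives $(\delta b^\natural)(z,y)=0$ whenever $|z|>n/2+1$. Only the middle degrees remain.

**Proof of Theorem A(1).** Let $n=2k$, so that $m=k\ge1$. Take two elements of $W$,
$$z=(y,\alpha)=(\partial x,\ b^\flat x+\partial^\vee a),\qquad z'=(\partial x',\ b^\flat x'+\partial^\vee a'),$$
and put
$$b^\natural(z,z')=\alpha(x')-a'(y)=b(x,x')+(-1)^ka(\partial x')-a'(\partial x).$$
The first expression does not depend on the choice of $(x,a)$. The second is multiplied by $-(-1)^k$ when the arguments are exchanged. So $b^\natural$ is well defined and graded antisymmetric, and $p^*b^\natural=b$.

If $b^\natural(z,\cdot)=0$, the first expression gives $\alpha=0$ and $y=0$. So $b^\natural$ is perfect on $W$. In all other degrees it is evaluation, which is perfect. Finally, for $a\in T^\vee_{k+1}$,
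$$(\delta b^\natural)(a,z')=(-1)^ka(\partial x')+(-1)^{k+1}a(\partial x')=0.$$
Lemma 3.1, applied to $p$, now gives a twisted symplectic model. ∎

**Proof of Theorem A(3).** An untwisted model has $h=0$. Conversely, if $(\sigma,H)$ is a twisted model with $H$ exact, apply (3) with $dB=-H$. ∎

## 5. The obstruction in odd degrees

Let $n=2k+1$ and $\varepsilon=(-1)^{k+1}$. For a vector bundle $V$, equip $V\oplus V^*$ with the form
$$\langle(v,\alpha),(v',\alpha')\rangle=\alpha'(v)-\varepsilon\,\alpha(v').$$
A *pair* $(V,W)$ consists of $V$ and a Lagrangian subbundle $W=W^\perp\subset V\oplus V^*$. The graph of a map $V^*\to V$ or $V\to V^*$ is Lagrangian exactly when the map is $\varepsilon$-symmetric.

A Poincaré complex gives a pair, with $V=T_k$ and $W$ as in (4). Indeed, $(y,\alpha)$ is orthogonal to every $(\partial x,b^\flat x+\partial^\vee a)$ exactly when $\partial y=0$ and $\alpha(\partial x)=\varepsilon b(x,y)$ for all $x$. Since $\partial^\vee\alpha=-\varepsilon\,\alpha\circ\partial$ and $b(x,y)=-b(y,x)$, this is the second line of (4).

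For $z,z'\in W$ we have $(\delta b^\natural)(z,z')=-\langle z,z'\rangle=0$. So $(T^\natural,b^\natural)$ is a Poincaré complex in the odd case too.

### 5.1 Invariance

Consider the following *moves* on pairs:

* **(M1)** an isomorphism of $V$;
* **(M2)** a shear $(v,\alpha)\mapsto(v,\alpha+\beta v)$, with $\beta$ $\varepsilon$-symmetric;
* **(M3)** adding or removing a direct summand $(G,G)$ or $(G,G^*)$.

**Lemma 5.1.** Equivalent shifted symplectic NQ-manifolds have pairs related by moves.

*Proof.* First replace $b$ by $b+\delta\beta$. For $x\in T_{k+1}$ we have
$$(\delta\beta)(x,\cdot)=\beta(\partial x,\cdot)+\varepsilon\,\beta(x,\partial\,\cdot).$$
The last term lies in the image of $\partial^\vee$. So $W$ changes by the shear defined by $\beta|_{T_k\otimes T_k}$.

Next add an acyclic complex $C$ with zero pairing. Write $C_k=G\oplus G'$ with $G=\partial C_{k+1}$. This adds the pair $(G,G)\oplus(G',G'^*)$.

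Finally, let $f:T\to T'$ be a quasi-isomorphism with $f^*b'$ cohomologous to $b$. Choose a bounded acyclic complex $C$, allowing negative degrees, with a surjective chain map $\pi:C\to T'$. Then $g=(f,\pi):T\oplus C\to T'$ is surjective with acyclic kernel $C'$, so
$$(T\oplus C,\ g^*b')\cong(T',b')\oplus(C',0).$$
Since $g\simeq(f,0)$, the pairing $g^*b'$ is cohomologous to $b\oplus0$. The first two steps now apply. ∎

Suppose $M$ is compact, possibly with boundary. Let $\Lambda$ be the union of the Lagrangian Grassmannians of $\mathbb R^r\oplus\mathbb R^{r*}$ under $W\mapsto W\oplus\mathbb R^*$. Pairs modulo isomorphism, homotopy and summands $(G,G^*)$ form the set $[M,\Lambda]$. Indeed, $V$ can be made trivial by adding such a summand. A change of trivialization $g$ has no stable effect, because $g\oplus g^{-1}$ is homotopic to the identity.

By Bott periodicity, direct sum makes $[M,\Lambda]$ a real K-group.

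* If $n\equiv3\pmod4$, the form is symplectic, $\Lambda=U/O$ and $[M,\Lambda]=KO^1(M)$. Rotation using a metric deforms $(G,G)$ to $(G,G^*)$.
* If $n\equiv1\pmod4$, the form is split symmetric, $\Lambda=O$ and $[M,\Lambda]=KO^{-1}(M)$. The pair $(G,G)$ corresponds to the automorphism $-1$ of $G$, whose class is $\eta[G]$.

In both cases $G_n(M)$ is the quotient of $[M,\Lambda]$ by the subgroup generated by the pairs $(G,G)$. Define $w(X)$ to be the class of $(T_k,W(X))$. Shears are homotopic to the identity, so $w$ is an invariant by Lemma 5.1.

### 5.2 Generating families

A *generating family* for $(V,W)$ consists of a finite-rank bundle $F$ and an $\varepsilon$-symmetric map
$$S=(S_V,S_F):(V\oplus F)^*\to V\oplus F$$
such that $S_F$ is surjective and
$$W=\{(S_V\xi,\ \xi|_V):S_F\xi=0\}.$$
The resulting map $\ker S_F\to W$ is an isomorphism. For if $S\xi=0$ and $\xi|_V=0$, then $\xi(S_F\xi')=\varepsilon\xi'(S\xi)=0$ for all $\xi'$, so $\xi=0$.

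**Lemma 5.2.** The existence of a generating family is invariant under moves. If $M$ is compact, possibly with boundary, it is also invariant under homotopy of $W$.

*Proof.* Invariance under (M1) is clear.

For (M2), use the auxiliary bundle $F\oplus V\oplus V^*$ and the map
$$S'(\alpha',\varphi,\alpha,v)=\big(v,\ S_F(\alpha,\varphi),\ S_V(\alpha,\varphi)-v,\ \varepsilon(\alpha'-\alpha-\beta v)\big).$$
It is $\varepsilon$-symmetric, and its last three components are jointly surjective. They vanish exactly when $S_F(\alpha,\varphi)=0$, $v=S_V(\alpha,\varphi)$ and $\alpha'=\alpha+\beta v$. So $S'$ generates the sheared subbundle.

For (M3), the pair $(G,G^*)$ is generated by $S=0$ with $F=0$. The pair $(G,G)$ is generated by $S(\alpha,v)=(v,\varepsilon\alpha)$ with $F=G^*$. Generating families can be added by direct sum.

Conversely, let $S=(S_V,S_G,S_F)$ generate $W\oplus G$. Then $S_G$ maps $\ker S_F$ onto $G$, so $(S_G,S_F)$ is surjective. The same $S$ generates $W$, with auxiliary bundle $G\oplus F$.

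If instead $S$ generates $W\oplus G^*$, then $\ker S_F$ projects onto $G^*$. So $S_F$ is still surjective on $V^*\oplus F^*$, and the restriction of $(S_V,S_F)$ to $V^*\oplus F^*$ generates $W$.

It remains to treat homotopies. The opposite shear $(v,\alpha)\mapsto(v+A\alpha,\alpha)$, with $A$ $\varepsilon$-symmetric, also preserves existence: add $A$ to $S$.

An isometry $g$ of $V\oplus V^*$ whose $V\to V$ block is invertible is a product of the two kinds of shear and an automorphism of $V$. To see this, note that $gV$ is a graph over $V$, and a shear (M2) moves it to $V$. An opposite shear then moves the image of $V^*$ to $V^*$ while fixing $V$. An isometry preserving both summands comes from an automorphism of $V$.

A homotopy lifts to $W_t=g_tW_0$ for a path of isometries $g_t$. By compactness we can subdivide $[0,1]$ so that each $g_{t_{i+1}}g_{t_i}^{-1}$ has invertible $V\to V$ block. The claim follows. ∎

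**Proof of Theorem A(2).** If $b$ is perfect, then $W$ is the graph of $\partial\circ(b^\flat)^{-1}:V^*\to V$. This graph has a generating family with $F=0$, and scaling deforms it to $V^*$. By Lemmas 5.1 and 5.2, both conditions are necessary.

If $M$ is compact and $w(X)=0$, the pair is related to the zero pair by homotopies and moves. By Lemma 5.2 it has a generating family.

Now let $M$ be arbitrary, and let $S$ generate $W(X)$. By (4), $\partial S_V$ vanishes on $\ker S_F$. Hence there is a unique $c:F\to T_{k-1}$ with
$$\partial S_V+cS_F=0.$$
Since $S_F$ is surjective, $\partial c=0$. Put
$$T'_i=T_i\ \ (i<k),\qquad T'_k=V\oplus F,\qquad T'_{n-i}=(T'_i)^*\ \ (i\le k),$$
and let $b'$ be the evaluation pairing. Define the differential to be $\partial$ below degree $k$, $(\partial,c)$ in degree $k$, and $S$ in degree $k+1$. In higher degrees use the transposes of the lower differentials, with the signs of $\partial^\vee$. The two identities for $c$ and the $\varepsilon$-symmetry of $S$ show that $T'$ is a complex and that $\delta b'=0$.

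Using $W\cong\ker S_F$, we obtain an inclusion $T^\natural\subset T'$ that preserves the pairings. It is a chain map. The only degree needing comment is $k+2$. There the differential of $a\in T_{k-1}^*$ lies in $\ker S$ and restricts on $V$ to $\partial^\vee a$, so it corresponds to $(0,\partial^\vee a)\in W$.

The quotient $T'/T^\natural$ is the acyclic complex $(V\oplus F)^*/\ker S_F\to F$. Since $k\ge1$, the composite $T\to T^\natural\to T'$ is the identity in degree 0. As $b'$ is perfect, Lemma 3.1 gives a twisted symplectic model. ∎

**Corollary 5.3 (local Darboux theorem).** For $n\ge2$, every $n$-shifted symplectic NQ-manifold is locally equivalent to a symplectic NQ-manifold of degree $n$ in Roytenberg's sense.

*Proof.* For odd $n$, the group $G_n$ of a closed ball is zero, so $W(X)$ has a generating family on such a ball. For all $n$, the class $h$ vanishes on a ball. Apply Theorem A to its interior. ∎

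### 5.3 All obstructions occur

**Proof of Theorem A(4).** If $Q$ kills $C^\infty(M)$, then $\hat H=H$. In that case any closed $H$ can be added to a shifted symplectic structure without changing $b$. For even $n$ it therefore suffices to take $T^*[n]M$ with $Q=0$.

For $n=2k+1\ge3$, take any pair $(V,W)$ with $V$ trivial. Let
$$X=V[k]\oplus W[k+1]\oplus T^*[n]M.$$
Let $v^s$ be the coordinates on $V[k]$. Let $a^s$ and $c_s$ be the linear functions on $W[k+1]$ given by the projections to $V$ and $V^*$. With summation understood, put
$$\sigma=dc_s\,dv^s+dp_i\,dx^i,$$
$$\tau=dc_s\,a^s-\tfrac12d(c_sa^s)=\tfrac12(dc_s\,a^s-\varepsilon\,c_s\,da^s).$$

In a local frame of $W$, write $a^s=A^s_ly^l$ and $c_s=C_{sj}y^j$, and put $g_{jl}=C_{sj}A^s_l$. The terms of $\tau$ containing $dy$ are $\frac12(g_{jl}-\varepsilon g_{lj})\,dy^j\,y^l$. They vanish because $W$ is isotropic. Thus $\tau=\tau_i\,dx^i$, with $\tau_i$ quadratic in $y$.

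Define $Q$ to vanish on functions on $W[k+1]$, and set
$$Qv^s=a^s,\qquad Qp_i=-\tau_i.$$
This is globally defined, and $Q^2=0$. Moreover $\iota\sigma=\frac12d(c_sa^s)$, so $L\sigma=0$.

The pairing $\sigma|_M$ is perfect on homology because $0\to W\to V\oplus V^*\to W^*\to0$ is exact. The bundle $W(X)$ is either $W$ or its image under the involution $(v,\alpha)\mapsto(v,-\alpha)$, according to the sign convention for restriction. So every class in $G_n(M)$ occurs. Adding $H$ then realizes every pair $(h,w)$. ∎

**Example 5.4.** Let $n=3$ and $M=\mathbb R$. Let $V$ be the trivial line bundle, and let $W$ be spanned by $(\sin x,\cos x)$.

Suppose $S$ generates $W$. Then $\ker S(x)\cong W_x\cap V^*$ is a line for $x\in\pi\mathbb Z$ and zero otherwise. Let $\xi(x)\in\ker S_F$ correspond to $(\sin x,\cos x)$. Then $\xi(S\xi)=\sin x\cos x$, so $\xi(\dot S\xi)=1$ at each $x\in\pi\mathbb Z$. Hence the number of positive eigenvalues of $S$ increases by one at each of these points. This is impossible in finite rank.

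So the corresponding $X$ has no twisted symplectic model, either over $\mathbb R$ or over $\mathbb R/2\pi\mathbb Z$. Since $KO^1(\mathbb R)=0$, compactness cannot be dropped from the K-theoretic criterion.

## 6. Proof of Theorem C

Put $P=T^*[n]N$, so that $Y=T[1]P$. By (2), $\sigma_Y=L\sigma_{\rm can}-d\hat H_1$. This is a $D$-closed 2-form, so it is killed by both $d$ and $L$.

The complex $C=T_Y$ is $T_P\oplus T_P[1]$, with $\partial(y,y')=(y',0)$, and is acyclic. Let $b=\gamma_2|_M$, which is the canonical pairing on the first summand. Then $c=\sigma_Y|_M=\delta b$ pairs the two summands perfectly. Hence $\sigma_Y$ is symplectic.

**From Dirac structures to shifted symplectic structures.** Let $X\subset Y$ be a Dirac structure, with tangent complex $T\subset C$. Then $D(\gamma|_X)=0$.

Work in one fibre. Since $T=T^\perp$, the form $c$ pairs $H(C/T)$ perfectly with $H(T)$. Since $C$ is acyclic, $\partial$ induces an isomorphism $H_{i+1}(C/T)\to H_i(T)$. For a cycle $y\in T$ and $z\in C$ with $\partial z\in T$, we have $c(z,y)=b(\partial z,y)$. Hence $b$ is perfect on $H(T)$.

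**The converse.** Let $(X,\omega)$ be $n$-shifted symplectic. By Lemma 3.1, we may assume that $T_X=T^\natural$, $\omega=\sigma+\hat H_{\ge2}$ and $\sigma|_M=b^\natural$. Let $\mathcal O(N)\subset\mathcal O(X)$ be the subalgebra generated in weights at most $k$.

Write $\sigma=d\lambda$, where $\lambda$ is a finite sum of terms $u\,dv$ with $|u|+|v|=2k+1$. If $|v|>k$, then $|u|\le k$, and $u\,dv$ equals $\pm v\,du$ up to an exact form. So we may assume that every $v$ lies in $\mathcal O(N)$.

Then $\lambda$ defines a map of N-manifolds $\phi:X\to P=T^*[n]N$ over $N$, with $\phi^*\sigma_{\rm can}=\sigma$. It extends uniquely to a $Q$-morphism $\Phi:X\to T[1]P$. We have
$$\Phi^*\gamma=\omega,\qquad\Phi^*\sigma_Y=D\omega=0.$$

Suppose a homogeneous $z\in T^\natural$ is killed by the tangent map of $\Phi$. Then the tangent map of $\phi$ kills both $z$ and $\partial z$. In particular $b^\natural(z,\cdot)=0$. There are three cases.

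* If $|z|\le k$, then $z=0$, because the tangent map of $\phi$ is the identity in these degrees.
* If $|z|>k+1$, then $z=0$, because $b^\natural$ is evaluation in these degrees.
* If $z=(v,\alpha)\in W$, then $\alpha=b^\natural(z,\cdot)=0$, and $v=\partial z=0$ by the first case.

So $\Phi$ is injective on tangent complexes. Hence $\Phi^*$ is surjective, and $\Phi$ is a closed embedding. Finally, $\operatorname{rank}W=\operatorname{rank}T_k$. So $X$ has the same total dimension as $P$, which is half that of $Y$. ∎

## 7. Proof of Theorem B

Write $\omega=\sigma+\hat H_{\ge2}$ and $\omega'=\sigma'+\hat H'_{\ge2}$.

**Sufficiency.** Given $B$, $U$ and $j$, equation (2) yields $j^*(\omega'+D\sigma_U)=\omega+D\hat B_{\ge2}$. So the composite of $j$ with the projection to $X'$ is an equivalence.

**Necessity.** By Lemma 3.2, a chain of equivalences can be replaced by a single quasi-isomorphism $f:X\to X'$ with $f^*\omega'-\omega=D\beta$. Put $B=\beta_{n+1}$. Then $H'=H+dB$, and (2) gives
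$$D(\beta-\hat B_{\ge2})=f^*\sigma'-\sigma+d\hat B_1.$$
By Lemma 2.1, the left side equals $L\eta'$ for a $d$-closed 2-form $\eta'$ of weight $n-1\ge1$. Writing $\eta'=-d\mu$, we obtain
$$\sigma-d\hat B_1=f^*\sigma'+Ld\mu.\tag{5}$$
After changing $\mu$ by an exact form, we may write it as a finite sum
$$\mu=\sum_c t_c\,dg_c+\sum_a u_a\,dv_a.$$
Here $g_c\in C^\infty(M)$ and $|t_c|=n-1$, while $u_a$ and $v_a$ have positive weights adding up to $n-1$.

We absorb the first sum by changing $f$. Work on $X\times X'$, whose body is $M\times M$. Regard $t_c$ as a function on $X$ and $g_c$ as a function on $X'$. Let $K_c$ be the vector field on $X'$ with $\iota_{K_c}\sigma'=dg_c$, and put
$$K=\sum_c t_cK_c,\qquad Z=[Q,K],\qquad\nu=\sum_c t_c\,dg_c.$$

The field $K$ has weight $-1$. It kills $\mathcal O(X)$. Since $n\ge2$, it also kills all functions on $X'$ of weight at most 1. Hence $Z$ kills $\mathcal O(X)$ and all functions of weight 0.

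The field $Z$ has total weight 0, commutes with $Q$, and lowers the $X'$-weight by at least $n-1$. It is therefore locally nilpotent, and $e^{-Z}$ is a $Q$-automorphism of $X\times X'$.

We have $L_K\sigma'=-d\nu$. Also $L_KL\sigma'=L_Kd\hat H'_1=0$, because $\hat H'$ is built from functions of weight at most 1 and their differentials. Thus
$$L_Z\sigma'=-Ld\nu,\qquad L_Z^2\sigma'=0.$$
Define a morphism $\tilde f:X\to X'$ over $M$ by $\tilde f^*=(\mathrm{id},f)^*\circ e^{-Z}|_{\mathcal O(X')}$. Then
$$\tilde f^*\sigma'=f^*\sigma'+Ld\sum_c t_c\,dg_c.\tag{6}$$
By (6), $\tilde f$ preserves the perfect pairings on fibrewise tangent homology, so it is injective there. These homologies have equal dimensions, because $f$ is a quasi-isomorphism. So $\tilde f$ is a quasi-isomorphism.

To absorb the second sum, let $U$ have coordinates $\bar u_a,\bar v_a$ of the same weights as $u_a,v_a$, with $\sigma_U=\sum d\bar u_a\,d\bar v_a$. The functions $u_a,v_a$ define a $Q$-morphism $X\to T[1]U$. Together with $\tilde f$, this gives a quasi-isomorphism $j:X\to X'\times T[1]U$. By (5) and (6),
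$$j^*(\sigma'+L\sigma_U)=f^*\sigma'+Ld\mu=\sigma-d\hat B_1.$$

**The last assertions.** The form $\sigma-d\hat B_1$ is nondegenerate. So $j$ is injective on tangent complexes, and hence is a closed embedding. If $n=2$, then $U=0$, and the tangent map of $j$ is bijective in degrees 0 and 2 by rank. Its cokernel is acyclic and concentrated in degree 1, so it vanishes. ∎
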